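\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\M}{M}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}
\newcommand{\N}{\mathrm{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\Zh}{\widehat{\ZZ}_F}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fd}{\mathfrak{d}}
\newcommand{\fe}{\mathfrak{e}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\fz}{\mathfrak{z}}
\newcommand{\fM}{\mathfrak{M}}
\newcommand{\fN}{\mathfrak{N}}
\newcommand{\mat}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}

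\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{definition}
\newtheorem{alg}[equation]{Algorithm}

\begin{document}
\title[Hilbert modular forms in polynomial time]{Computing Hilbert modular forms of every weight in polynomial time, uniformly in the base field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We compute the Hecke eigenvalues of Hilbert newforms of any weight, partial weight one included, over any totally real field. The algorithm is deterministic and runs in polynomial time, with an exponent independent of the field. In parallel weight $2$ we treat all number fields, with an exponent depending only on the number of complex places.
\end{abstract}

\maketitle

Tables of Hilbert modular forms are now a standard tool in the study of elliptic curves and Diophantine equations. The algorithms behind them transfer the problem to a quaternion algebra over the totally real field $F$. When the degree $n$ of $F$ is even, Demb\'el\'e and Donnelly \cite{DD} use a definite algebra. When $n$ is odd and $F$ has strict class number $1$, Greenberg and Voight \cite{GV} use the cohomology of a Shimura curve, and Voight \cite{Voight} removed the hypothesis on the class number. The outcome \cite{DV} is an algorithm for all fields and levels in weights $k=(k_1,\dots,k_n)$ with every $k_j\ge2$; weights of mixed parity are studied in \cite{DLP,Mud}. Forms with some $k_j=1$ are not seen by these methods. Moy and Specter \cite{MS} and Van Hirtum \cite{VH} look for them among quotients of forms of higher weight, as Buzzard \cite{Buzzard} and Schaeffer \cite{Schaeffer} do over $\QQ$. This yields candidates, whose holomorphy must then be verified.

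Much less is known about the cost. Greenberg and Voight point out that they can prove no bound for the running time of their algorithm. Hein, Tornar\'ia and Voight \cite{HTV} estimate the cost of a Hecke operator after a precomputation. Ba\"it and Page \cite{BP} find a basis for the cohomology of a Shimura curve in quasi-linear time, but they start from a fundamental domain, for whose computation they quote only a heuristic estimate. We know of no published bound which is polynomial as $F$ ranges over all totally real fields, even in parallel weight $2$.

We prove such a bound, with no restriction on the field, level, weight or character.

\begin{theorem*}
There are an absolute constant $C$ and a deterministic algorithm with the following property. The input is a totally real field $F$ of degree $n$ and discriminant $d_F$, a level $\fN$, a weight $k\in(\ZZ_{\ge1})^n$, a character $\chi$ and an integer $P\ge1$. The algorithm lists the newforms in $S_k(\fN,\chi)$, with their exact Hecke eigenvalues at all primes of norm at most $P$, using
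\[ O\bigl((d_F\cdot \N\fN\cdot k_1\cdots k_n\cdot P)^C\bigr) \]
bit operations.
\end{theorem*}

The result is unconditional, and Theorem \ref{main} gives the details. When every $k_j\ge2$, Odlyzko's discriminant bounds show that the main term of the dimension formula grows at least like a fixed power of $d_F\,\N\fN\,k_1\cdots k_n$, so this is the natural measure of the size of the problem. In parallel weight $2$ we also remove the hypothesis that $F$ is totally real (Theorem \ref{complex}).

The degree $n$ can be as large as a constant times $\log d_F$. We may therefore lose factors $2^{O(n)}$, but not $n!$, $(\log d_F)^n$ or $(\N\fN)^n$. This rules out working in the Galois closure of $F$, the class group bound in \cite[\S5]{Lenstra}, and a Sturm bound obtained by taking norms down to level $1$.

In high weight we build forms from traces of Hecke operators, as Belabas and Cohen \cite{BC} do over $\QQ$; see \cite{KSW} for computations of traces over real quadratic fields. We reach the remaining weights by dividing by two Eisenstein series and intersecting the resulting spaces. Such intersections go back to \cite{Buzzard}. The new point is an explicit choice of the two series for which the intersection is provably the space of cusp forms.

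After fixing notation in \S\ref{S:HMF}, we prove a Sturm bound that is uniform in $F$ in \S\ref{S:sturm} and reduce to high weight in \S\ref{S:eis}. We then turn to algorithms: \S\ref{S:fields} treats number fields of unbounded degree, and \S\ref{S:trace} completes the proof of the theorem. Fields with complex places are the subject of \S\ref{S:complex}. The last section contains an example and some comments.

\section{Hilbert modular forms}\label{S:HMF}

For the facts recalled here, see Shimura \cite[\S2]{Shimura}. Let $F$ be totally real of degree $n$, with ring of integers $\ZZ_F$, different $\fd$ and adele ring $\A=\RR^n\times\A_f$. The real components of $x$ are written $x_\infty=(x_1,\dots,x_n)$, and $x\gg0$ means that they are all positive. For $k\in(\ZZ_{\ge1})^n$ put $x^{k/2}=\prod_jx_j^{k_j/2}$ and $\N k=\prod_jk_j$, and let $k+4=(k_j+4)_j$. Given a nonzero ideal $\fN\subset\ZZ_F$, we set
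\[ Q=2^n\,d_F\,\N\fN\,\N k. \]
Minkowski's bound gives $2^n\le2d_F$, so the first factor is harmless. Implied constants are absolute, except in \S\ref{S:complex}.

Let $\chi$ be a character of $\A^\times/F^\times$ of finite order and conductor dividing $\fN$, with sign $(-1)^{k_j}$ at the $j$th real place. For an integral ideal $\fa$, let $\Delta(\fa)$ be the set of $\delta=\mat abcd\in\M_2(\Zh)$ such that $\det\delta$ generates $\fa$, $c\in\fN\Zh$, and $d$ is a unit at each $\fp\mid\fN$. Put $\chi_\fN(\delta)=\prod_{\fp\mid\fN}\chi_\fp(d)$ and $U_0(\fN)=\Delta(\ZZ_F)$. For $\theta\in\RR^n$, let $r_\theta\in\GL_2(\RR)^n$ have components $\mat{\cos\theta_j}{\sin\theta_j}{-\sin\theta_j}{\cos\theta_j}$.

A \emph{Hilbert modular form} of weight $k$, level $\fN$ and character $\chi$ is a function $f$ on $\GL_2(F)\backslash\GL_2(\A)$ such that
\[ f(zg\kappa r_\theta)=\chi(z)\chi_\fN(\kappa)e^{i\sum k_j\theta_j}f(g)\qquad(z\in\A^\times,\ \kappa\in U_0(\fN)), \]
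and such that $y^{-k/2}f(\mat yx01g_f)$ is holomorphic in $x+iy\in\mathcal H^n$ for each $g_f\in\GL_2(\A_f)$. The cusp forms are the bounded ones, and they make up $S_k(\fN,\chi)$. Let $\psi$ be the standard character of $\A/F$. A cusp form is determined by its expansion
\begin{equation}\label{fourier}
f\mat yx01=\sum_{0\ll\xi\in F}c(\xi y\fd,f)\,(\xi y_\infty)^{k/2}e^{-2\pi\Tr(\xi y_\infty)}\psi(\xi x)\qquad(x\in\A,\ y\in\A^\times,\ y\gg0),
\end{equation}
in which $c(\fa,f)=0$ unless the ideal $\fa$ is integral.

The Hecke operators are $T_\fa f(g)=\sum_{\delta\in\Delta(\fa)/U_0(\fN)}\chi_\fN(\delta)^{-1}f(g\delta)$, normalized as in \cite{GV}. With $\chi(\fe)=0$ for $\fe$ not prime to $\fN$, we have
\begin{equation}\label{hecke}
T_\fa T_\fb=\sum_{\fe\mid\fa+\fb}\chi(\fe)\,\N\fe\,T_{\fa\fb\fe^{-2}},\qquad
c(\fa,T_\fp f)=\N\fp\,c(\fa\fp,f)+\chi(\fp)c(\fa\fp^{-1},f).
\end{equation}
The $T_\fa$ span a commutative algebra $\TT$ of endomorphisms of $S_k(\fN,\chi)$. Since $c(\ZZ_F,T_\fa f)=\N\fa\,c(\fa,f)$, the pairing $(T,f)\mapsto c(\ZZ_F,Tf)$ is perfect. If $\chi=1$ and $\fp^e\parallel\fN$, the Atkin--Lehner involution $W_{\fp^e}$ is right translation by $w=\mat01{\varpi^e}0\in\GL_2(F_\fp)$, where $\varpi$ is a uniformizer.

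If the finite idele $a$ generates the integral ideal $\fe$, let $V_\fe$ be right translation by $\mat{a^{-1}}001$, so that $c(\fa,V_\fe f)=c(\fa\fe^{-1},f)$. The forms $V_\fe f$, with $f$ a newform of level $\fM$ and $\fM\fe\mid\fN$, are a basis of $S_k(\fN,\chi)$. Those with $\fM\ne\fN$ span the old subspace, which is stable under all the $T_\fa$ and $W_{\fp^e}$. A newform $f$ of level $\fN$ is an eigenvector for these operators, and $c(\ZZ_F,f)=1$. By strong multiplicity one, the orthogonal projector $e_f$ onto $\CC f$ lies in $\TT$. All levels are understood to be multiples of the conductor of $\chi$.

\section{A uniform Sturm bound}\label{S:sturm}

We first decide how many coefficients determine a form. Fix $g\in\GL_2(\A)$. The \emph{height} of a nonzero row vector $v\in F^2$ is
\[ H(v)=|\det g|^{-1/2}\prod_j\|vg_j\|\prod_\fp\|vg_\fp\|_\fp, \]
with the Euclidean norm at the real places and the maximum norm at the finite ones. It depends only on the image of $v$ in $\PP^1(F)$. Scaling $g$ by a positive real number, we always assume $|\det g|=1$. We regard $L=\{v\in F^2:vg_f\in\Zh^2\}$ as a lattice in $(\RR^2)^n$ through $v\mapsto vg_\infty$. Its covolume is $d_F$, and
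\begin{equation}\label{Hle}
H(v)\le\prod_j\|vg_j\|\qquad(0\ne v\in L).
\end{equation}

\begin{prop}\label{sturm}
If $f\in S_k(\fN,\chi)$ is nonzero, then $c(\fa,f)\ne0$ for some $\fa$ with
\[ \N\fa\le d_F^4(\N\fN)^3(\N k)^2. \]
\end{prop}

\begin{proof}
Take $g$ to be a point where $|f|$ is largest, and put $A=(4\pi)^{-n}d_F\,\N k$. Given $v\ne0$, choose $\gamma\in\GL_2(F)$ with bottom row $v$ and $\det(\gamma g)\gg0$. Write
\[ \gamma g=z\mat yx01\kappa r_\theta,\qquad y\gg0,\quad\kappa\in\GL_2(\Zh). \]
Then $|y|=H(v)^{-2}$. Let $\phi(\tau)=\sum_{\xi\gg0}b_\xi e^{2\pi i\Tr(\xi\tau)}$ be the holomorphic function on $\mathcal H^n$ attached to $f$ and the finite part of $\mat yx01\kappa$. The function $(\operatorname{Im}\tau)^{k/2}|\phi(\tau)|$ is largest at $\tau_0=x_\infty+iy_\infty$.

Put $u=(y_j/k_j)_j$, and choose $\xi$ with $b_\xi\ne0$ so that $m=\Tr(\xi u)$ is least. For small $\epsilon>0$, the function $e^{-2\pi imt}\phi(\tau_0+tu)$ is holomorphic and bounded on $\operatorname{Im}t\ge-\epsilon$. The maximum principle gives
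\[ |\phi(\tau_0)|\le e^{-2\pi m\epsilon}\prod_j(1-\epsilon/k_j)^{-k_j/2}\,|\phi(\tau_0)|. \]
Letting $\epsilon\to0$ we find $m\le n/4\pi$. By the inequality of arithmetic and geometric means, $\prod_j\xi_jy_j\le(4\pi)^{-n}\N k$. Hence $\fa=\xi y\fd$ satisfies
\begin{equation}\label{NaH}
\N\fa\le A\,H(v)^2.
\end{equation}
The function $f(\,\cdot\,\kappa)$ is right invariant under $\mat1b01$ for $b\in\fN\Zh$, so $\fa\fN$ is integral. Therefore
\begin{equation}\label{thick}
H(v)^2\ge(A\,\N\fN)^{-1}\qquad\text{for all }v\ne0.
\end{equation}
If moreover $v\in L$ and $vg_f\equiv(0,1)\pmod{2\fN}$, then $\kappa\in U_0(\fN)$, and so $c(\fa,f)\ne0$. These $v$ form a nonzero coset of $2\fN L$, and it remains to find one of small height.

Up to a rotation, the dual lattice of $2\fN L$ consists of the vectors $v'g_\infty/\det g_\infty$ with $v'\in F^2$ and $v'g_f/\det g_f\in(2\fN\fd)^{-1}\Zh^2$. For such a vector with $v'\neq0$, the product of the lengths of the $n$ components is at least
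\[ \eta=(A\,\N\fN)^{-1/2}(2^nd_F\,\N\fN)^{-1} \]
by \eqref{thick}, so the vector has length at least $\sqrt n\,\eta^{1/n}$. Banaszczyk \cite{Ban} proved that in dimension $2n$ the covering radius of a lattice times the minimum of its dual is at most $n$. Our coset thus contains a vector $v$ of length at most $\sqrt n\,\eta^{-1/n}$, and $H(v)\le\eta^{-1}$ by \eqref{Hle}. Now \eqref{NaH} gives
\[ \N\fa\le A\eta^{-2}=(2\pi)^{-2n}d_F^4(\N\fN)^3(\N k)^2.\qedhere \]
\end{proof}

\section{Eisenstein series and forms of low weight}\label{S:eis}

Our aim is now to describe $S_k(\fN,\chi)$ by linear conditions in weight $k+4$. We keep the notation $g,H,L$.

\begin{lemma}\label{count}
The least height $h$ of a point of $\PP^1(F)$ satisfies $h^2\le(4/\pi)^nd_F$. At most $9^nd_F(t/h)^2$ points have height at most $t$.
\end{lemma}

\begin{proof}
Use the norm $\max_j\|vg_j\|$ on $L$. Minkowski's theorem, applied to $Fv\cap L$, shows that a point of height at most $t$ has a representative in $L$ of norm at most $(t\sqrt{d_F})^{1/n}$. In particular $h$ exists. The same theorem applied to $L$ gives the first claim, by \eqref{Hle}. Distinct vectors of $L$ are at distance at least $h^{1/n}$, again by \eqref{Hle}. Comparing volumes, for $t\ge h$ there are at most $(1+2(t\sqrt{d_F}/h)^{1/n})^{2n}\le9^nd_F(t/h)^2$ representatives.
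\end{proof}

Define $\theta_j(v)$ by $vg_j=\|vg_j\|(-\sin\theta_j(v),\cos\theta_j(v))$. For an integral ideal $\fq$, let
\[ E_\fq(g)=\sum_vH(v)^{-4}e^{4i\sum_j\theta_j(v)}, \]
summed over the $v\in\PP^1(F)$ for which $vg_f$ reduces to $(0:1)$ in $\PP^1(\ZZ_F/\fq)$. This is a holomorphic Eisenstein series of parallel weight $4$, level $\fq$ and trivial character. It has an expansion \eqref{fourier} with the additional constant term $|y|^2$. The other coefficients are rational, and are given by
\begin{equation}\label{eiscoeff}
\begin{aligned}
c(\fa,E_{(1)})&=\frac{2^nd_F^2}{\zeta_F(-3)\,\N\fa^2}\sum_{\fe\mid\fa}\N\fe^3,\\
E_\fq&=\N\fq^{-2}\prod_{\fp\mid\fq}(1-\N\fp^{-4})^{-1}\sum_{\fe\mid\fq}\mu(\fe)\,\N\fe^{-2}\,V_{\fq\fe^{-1}}E_{(1)}.
\end{aligned}
\end{equation}
The first formula is classical \cite[\S I.6]{vdG}. The second holds term by term in $v$, as one checks at each $\fp\mid\fq$.

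\begin{lemma}\label{nonzero}
Suppose that $\N\fq\ge2\cdot4^nd_F^{3/2}$. For every $g$ there is $\kappa\in\prod_{\fp\mid\fq}\GL_2(\ZZ_{F,\fp})$ with $|E_\fq(g\kappa)|\ge\frac12(\pi/4)^{2n}d_F^{-2}$.
\end{lemma}

\begin{proof}
Let $H(v_0)=h$, and choose $\kappa$ so that $v_0$ occurs in the sum for $E_\fq(g\kappa)$. Heights are the same for $g$ and $g\kappa$. The term of $v_0$ has absolute value $h^{-4}\ge(\pi/4)^{2n}d_F^{-2}$. Any other $v$ in the sum has the same reduction modulo $\fq$ as $v_0$, so the product formula for $\det(v,v_0)$ gives $H(v)h\ge\N\fq$. By Lemma \ref{count}, the other terms contribute at most
\[ \int_{\N\fq/h}^\infty4t^{-5}\cdot9^nd_F(t/h)^2\,dt=\frac{2\cdot9^nd_F}{\N\fq^2}\le\frac12(3/4)^{2n}d_F^{-2}.\qedhere \]
\end{proof}

\begin{prop}\label{exact}
Let $\fN,\fq,\fq'$ be pairwise coprime, with $\N\fq\ge2\cdot4^nd_F^{3/2}$. Then $f\mapsto(fE_\fq,fE_{\fq'})$ is an isomorphism from $S_k(\fN,\chi)$ onto
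\[ \{(f_1,f_2)\in S_{k+4}(\fN\fq,\chi)\times S_{k+4}(\fN\fq',\chi):f_1E_{\fq'}=f_2E_\fq\}. \]
\end{prop}

\begin{proof}
By their constant terms, $E_\fq$ and $E_{\fq'}$ do not vanish identically on any connected component. So the map is injective, and a pair $(f_1,f_2)$ defines a meromorphic form $f=f_1/E_\fq=f_2/E_{\fq'}$ of weight $k$. It transforms by $\chi_\fN$ under both $U_0(\fN\fq)$ and $U_0(\fN\fq')$, hence under their product $U_0(\fN)$. Given $g$, take $\kappa$ as in Lemma \ref{nonzero}. Then $f=f_1(\,\cdot\,\kappa)/E_\fq(\,\cdot\,\kappa)$. Thus $f$ is holomorphic near $g$, and $|f(g)|$ is bounded independently of $g$.
\end{proof}

Suitable ideals of norm $Q^{O(1)}$ exist. Let $t$ be the least positive integer with $t^n\ge2\cdot4^nd_F^{3/2}$. By Minkowski's theorem there is a nonzero $\beta\in\fN$ with $|\beta_j|^n\le\N\fN\sqrt{d_F}$ for all $j$. Take
\begin{equation}\label{qq}
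\fq=(1+t\beta^2),\qquad\fq'=(1+2t\beta^2).
\end{equation}
Then $\fN,\fq,\fq'$ are pairwise coprime, and $\N\fq$ and $\N\fq'$ lie between $t^n$ and $(3t)^nd_F(\N\fN)^2$.

Let $I(X)$ be the set of integral ideals of norm at most $X$. For a cusp form $f$ put $f|_X=(c(\fa,f))_\fa\in\CC^{I(X)}$. Multiplying Fourier series, we get
\begin{equation}\label{product}
c(\fa,fE_\fq)=\frac{d_F^2}{\N\fa^2}c(\fa,f)+\sum_{\substack{\xi\in\fa^{-1}\\0\ll\xi\ll1}}\xi^{k/2}\,\N(1-\xi)^2\,c(\xi\fa,f)\,c((1-\xi)\fa,E_\fq).
\end{equation}
Here $\N(\xi\fa)<\N\fa$. Hence $(fE_\fq)|_X=M_\fq(f|_X)$ for an invertible triangular matrix $M_\fq$, and this holds for any formal series $f$ of the shape \eqref{fourier}.

\begin{prop}\label{intersect}
In the setting of Proposition \ref{exact}, let $X\ge d_F^4\,\N(\fN\fq\fq')^3\,\N(k+8)^2$. Then
\[ S_k(\fN,\chi)|_X=M_\fq^{-1}\bigl(S_{k+4}(\fN\fq,\chi)|_X\bigr)\cap M_{\fq'}^{-1}\bigl(S_{k+4}(\fN\fq',\chi)|_X\bigr). \]
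\end{prop}

\begin{proof}
One inclusion is clear. For the other, suppose that $M_\fq u=f_1|_X$ and $M_{\fq'}u=f_2|_X$, and extend $u$ by zero to a formal series. Both $f_1E_{\fq'}$ and $f_2E_\fq$ agree with $uE_\fq E_{\fq'}$ on $I(X)$, so they are equal by Proposition \ref{sturm}. Proposition \ref{exact} gives $f_1=fE_\fq$ with $f\in S_k(\fN,\chi)$, and then $u=f|_X$.
\end{proof}

We can now say exactly what the next two sections prove. A number field is given by the multiplication table of an LLL-reduced integral basis, and $\chi$ by its values on the ray classes, as listed by Algorithm \ref{ray}. An algebraic number is given by its minimal polynomial and a complex approximation that singles out one root.

\begin{theorem}\label{main}
There is a deterministic algorithm which, on input $F,\fN,k,\chi,P$, runs in time $(QP)^{O(1)}$ and returns one entry for each newform $f\in S_k(\fN,\chi)$ of level $\fN$. The entry lists, as algebraic numbers, the eigenvalues on $f$ of all $T_\fp$ with $\N\fp\le P$ and, if $\chi=1$, of all $W_{\fp^e}$ with $\fp^e\parallel\fN$.
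\end{theorem}

Running over the divisors of $\fN$ gives all systems of Hecke eigenvalues in $S_k(\fN,\chi)$.

\section{Algorithms for number fields of large degree}\label{S:fields}

In this section $K$ is any number field and $n$ is its degree. We use the following facts from \cite{Lenstra}. Arithmetic with elements and ideals, and testing for squares, take deterministic polynomial time. So does passing from an order to $\ZZ_K$, once the discriminant of the order is factored. The primes above $p$ can be found deterministically in time polynomial in $p$ and the input length. We factor integers by trial division. There are at most $\zeta(2)^nX^2$ integral ideals of norm at most $X$, so we can list them; it also follows that $h_K\le2^n|d_K|$.

For $x\in K$ put $M(x)=\prod_\iota\max(1,|x_\iota|)$, where $\iota$ runs over the $n$ embeddings of $K$ in $\CC$.

\begin{lemma}\label{enum}
Given an integral ideal $\fa$ and $Y\ge1$, we can list in time $(2^n|d_K|\,\N\fa\,Y)^{O(1)}$ a subset of $\fa^{-1}$ which contains every $x\in\fa^{-1}$ with $M(x)\le Y$ and none with $M(x)>2Y$.
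\end{lemma}

\begin{proof}
If $M(x)\le Y$, then $|x_\iota|\le t_\iota$ for powers $t_\iota\ge1$ of $2$ with $\prod t_\iota\le2^nY$. There are at most $4^nY$ such tuples $(t_\iota)$. Fix one, and put $q(x)=\sum|x_\iota/t_\iota|^2$ and $D=2^nY\,\N\fa$. The elements we want have $q(x)\le n$. Every nonzero $x\in\fa^{-1}$ has $q(x)\ge nD^{-2/n}$, because $|\N x|\ge\N\fa^{-1}$. Comparing volumes, at most $(1+4D^{1/n})^n\le5^nD$ elements of $\fa^{-1}$ have $q(x)\le4n$.

The lattice points in a rational ellipsoid can be listed deterministically at a cost per point of $2^{O(n)}$ times a polynomial in the input length \cite{MV}, \cite[\S4]{DPV}. Apply this to a rational ellipsoid between $\{q\le n\}$ and $\{q\le4n\}$, and discard the unwanted points by approximating $M(x)$.
\end{proof}

Let $U$ be the product of the identity component of $(K\otimes\RR)^\times$ and the group of units of $\widehat\ZZ_K$ congruent to $1$ modulo $\fN$. An element of $\A_K^\times/U$ is a triple: a fractional ideal $\fa$, a generator of $\fa/\fa\fN$, and a sign at each real place. The orbits of $K^\times$ are the strict ray classes modulo $\fN$. The next algorithm is a variant of the method of reduced ideals of Buchmann and Schoof \cite{Schoof}.

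\begin{alg}\label{ray}
Given $Y\ge|d_K|$, this algorithm sorts the triples with $\fa$ integral and $\N\fa\le Y$ into ray classes, in time $(2^n\,\N\fN\,Y)^{O(1)}$.
\begin{enumerate}
\item Take these triples as the vertices of a graph.
\item For each vertex, with ideal $\fa$, apply Lemma \ref{enum} to $\fa$ and $2^nY$. For each nonzero $x$ found, join the vertex to its multiple by $x$, if that is also a vertex.
\item Return the connected components.
\end{enumerate}
\end{alg}

\begin{proof}[Proof of correctness]
Suppose that a vertex with ideal $\fa$ is carried to another vertex by $\xi\in K^\times$. Consider the boxes $\{|x_\iota|\le t_\iota\}$ with $t_{\bar\iota}=t_\iota$ and $\prod t_\iota=Y/\N\fa$. Each contains a nonzero $x\in\fa^{-1}$ by Minkowski's theorem, and then $x\fa$ is integral of norm at most $Y$. One such box contains $1$, and another contains $\xi$. Join them by a chain of boxes in which each $t_\iota$ changes by a factor at most $2$ at each step. Choose a nonzero element of $\fa^{-1}$ in each box, beginning with $1$ and ending with $\xi$. If $x,x'$ are consecutive choices and $(t_\iota)$ describes the box of $x$, then $x'/x\in(x\fa)^{-1}$ and
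\[ M(x'/x)\le\prod_\iota\frac{2t_\iota}{|x_\iota|}=\frac{2^nY}{\N(x\fa)}\le2^nY. \]
So the two vertices are joined by a path. The running time follows from Lemma \ref{enum}.
\end{proof}

Every class contains a vertex with $\N\fa\le|d_K|^{1/2}$. We therefore obtain the ray class group with its multiplication table. Forgetting the generators and signs, we obtain $h_K$ and a test for principal ideals.

\begin{lemma}\label{zeta}
For $F$ totally real, the rational numbers $\zeta_F(-1)$ and $\zeta_F(-3)$ can be computed in time $(2^nd_F)^{O(1)}$.
\end{lemma}

\begin{proof}
Let $m\in\{2,4\}$. By Deligne and Ribet \cite{DR}, $(\N\fa^m-1)\zeta_F(1-m)\in\ZZ[1/\N\fa]$ for all integral $\fa$. Hence $(2^{mn}-1)(3^{mn}-1)\zeta_F(1-m)$ is an integer. By the functional equation it suffices to know $\zeta_F(m)$ to within $(2^nd_F)^{-O(1)}$. The ideals of norm greater than $X$ contribute at most $\zeta(3/2)^nX^{-1/2}$ to its Dirichlet series.
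\end{proof}

\section{Computing with the trace formula}\label{S:trace}

In this section, \emph{polynomial} means bounded by $(QP)^{O(1)}$. We call algebraic numbers \emph{accessible} if their absolute logarithmic heights are polynomial and we can approximate them within $2^{-b}$ in time $(QPb)^{O(1)}$.

\subsection*{Coefficients}
For weights of mixed parity, the eigenvalues of a newform need not lie in one number field \cite{DLP}. We keep track of the square roots involved as follows.

Let $\Omega^0$ be the fixed field of the automorphisms of $\overline\QQ$ whose action on the embeddings of $F$ preserves $k$. It contains $\prod_jp_{k_j}(x_j,y_j)$ for any $x,y\in F$ and any polynomials $p_1,p_2,\dots$ over $\QQ$. Its degree is at most the number of weights $k'$ with $\N k'=\N k$, which is at most $\zeta(2)^n(\N k)^2$. Adjoin to $\Omega^0$ the values of $\chi$, and the numbers $\nu^{k/2}$ for all $\nu\gg0$ that generate the square of an ideal. These $\nu$ form a group of order at most $2^nh_F$ modulo squares. So the resulting field $\Omega$ has polynomial degree.

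The rule $\nu\fz^2\mapsto\nu^{k/2}$, for $\nu\gg0$ and $\fz$ a fractional ideal, is a well-defined homomorphism to $\{\rho\in\CC^\times:\rho^2\in\Omega\}/\Omega^\times$. This group and the group of ideals modulo squares are vector spaces over $\mathbb F_2$, so the rule extends to all ideals. We obtain $\Omega$-lines $\Omega_\fa\subset\CC$ with
\[ \Omega_\fa\Omega_\fb=\Omega_{\fa\fb},\qquad\Omega_{\fa^2}=\Omega,\qquad\xi^{k/2}\in\Omega_{(\xi)}\quad(\xi\gg0). \]
The same lines serve for the weight $k+4$. They enter only the analysis, and are never computed.

\subsection*{Traces}
Suppose for now that every $k_j\ge2$. Let $T$ be $T_\fa$ or, if $\chi=1$, $W_{\fp^e}T_\fa$; put $\fb=\fa$ or $\fb=\fp^e\fa$ accordingly. The kernel $\varphi=\prod\varphi_\fp$ of $T_\fa$ is supported on $\A_f^\times\Delta(\fa)$, where $\varphi(z\delta)=\chi(z)^{-1}\chi_\fN(\delta)^{-1}$. For $W_{\fp^e}T_\fa$ we replace $\varphi(g)$ by $\varphi(w^{-1}g)$. For every prime $\fp$ put
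\[ \Phi_\fp(g)=\sum_{\kappa\in\GL_2(\ZZ_{F,\fp})/U_0(\fN)_\fp}\varphi_\fp(\kappa^{-1}g\kappa). \]
For $n\ge2$, the Eichler--Selberg trace formula on $S_k(\fN,\chi)$ reads
\begin{equation}\label{TF}
\begin{aligned}
\tr T={}&2^{1-n}|\zeta_F(-1)|\prod_j(k_j-1)\prod_\fp\Phi_\fp(1)-(-1)^nZ\\
&+(-1)^n\sum_\gamma\frac{h_K}{e_\gamma h_F[\ZZ_K^\times:\ZZ_F^\times]}\prod_j\frac{\sin((k_j-1)\theta_j)}{\sin\theta_j}\prod_\fp\sum_{r\ge0}[R_0^\times:R_r^\times]\,\Phi_\fp(\gamma_r).
\end{aligned}
\end{equation}
The notation is as follows.
\begin{itemize}
\item The matrices $\gamma\in\GL_2(F)$ represent the conjugacy classes of $\PGL_2(F)$ for which $K=F(\gamma)$ is a CM field. We have $e_\gamma=2$ if $\tr\gamma=0$ and $e_\gamma=1$ otherwise, and $2\cos\theta_j=(\tr\gamma)_j/\sqrt{(\det\gamma)_j}$.
\item $R_r$ is the order of conductor $\fp^r$ in $K\otimes F_\fp$, and $\gamma_r$ is the matrix of $\gamma$ in a basis of $R_r$.
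\item $Z=0$ unless $k=(2,\dots,2)$. In that case $Z=\#(\Delta(\fa)/U_0(\fN))\sum_\eta\eta(\fb)$, summed over the characters $\eta$ of the strict class group with $\eta^2=\chi$.
\end{itemize}
This is the simple trace formula \cite[\S7]{GJ}, with pseudo-coefficients of discrete series at the real places. Their hyperbolic orbital integrals vanish, and since there are at least two real places, only the identity and the elliptic terms remain. The term $Z$ accounts for the one-dimensional representations. The sum over $r$ is the local orbital integral, because every lattice in $K\otimes F_\fp$ is a multiple of exactly one $R_r$.

\begin{prop}\label{traces}
If every $k_j\ge2$ and $\N\fb$ is polynomial, then $\tr T$ is accessible and lies in $\Omega_\fb$.
\end{prop}

\begin{proof}
For $F=\QQ$ this is visible from the classical formula \cite{Popa}, so let $n\ge2$. The first line of \eqref{TF} is computed by Lemma \ref{zeta} and Algorithm \ref{ray}.

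A class $\gamma$ contributes only if $(\det\gamma)=\fz^2\fb$ and $\tr\gamma\in\fz$ for a fractional ideal $\fz$. Then $\tau=(\tr\gamma)^2/\det\gamma$ lies in $\fb^{-1}$, and $0\le\tau_j<4$. If $\tau\ne0$, it determines the class, and we take $\tr\gamma=\det\gamma=\tau$. If $\tau=0$, the class is determined by $\nu=\det\gamma$ modulo squares. Scaling $\gamma$ by an element of $\fz^{-1}$ supplied by Minkowski's theorem, we may then assume that $\nu\in\fb$ and $\nu_j^n\le d_F\,\N\fb$. So Lemma \ref{enum} lists the classes in polynomial time. In both cases $\fz$ is a quotient of integral ideals of polynomial norm.

The order $\ZZ_F+\fz^{-1}\gamma$ has relative discriminant $(4-\tau)\fb$, of norm at most $4^n\N\fb$. Hence we can compute $\ZZ_K$, and then $h_K$ by Algorithm \ref{ray}. The map $u\mapsto u/\bar u$ embeds $\ZZ_K^\times/\ZZ_F^\times$ in the group of roots of unity of $K$, which we list by Lemma \ref{enum}. A root of unity $\zeta$ equals $x/\bar x$, where $x=1+\zeta$ if $\zeta\ne-1$ and $x=\gamma-\bar\gamma$ otherwise. It lies in the image exactly when $x\ZZ_K$ is generated by an element of $F$, and Algorithm \ref{ray} decides this. This gives the unit index.

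A term of the sum over $r$ vanishes unless $\fp^{2r}\mid(4-\tau)\fb$. The local factor at $\fp$ is $\chi_\fp(\fz)^{-1}$ if $\fp\nmid(4-\tau)\fb\fN$. Each of the other local factors is an explicit sum of polynomially many values of $\chi_\fp$, with polynomial integer weights. So we can evaluate \eqref{TF} to any precision in the required time.

Finally, $\sin((k_j-1)\theta_j)/\sin\theta_j$ is a Chebyshev polynomial in $\cos\theta_j=\pm\sqrt{\tau_j}/2$, so every term of \eqref{TF} has polynomial height. The same quantity is $(\det\gamma)_j^{1-k_j/2}$ times a polynomial in $(\tr\gamma)_j$ and $(\det\gamma)_j$ whose coefficients are integers depending only on $k_j$. The product over $j$ therefore lies in $(\det\gamma)^{k/2}\Omega=\Omega_\fb$. The identity term vanishes unless $\fb$ is a square, and $Z$ vanishes unless $\fb$ is a square in the strict class group. So these two terms also lie in $\Omega_\fb$.
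\end{proof}

By the perfect pairing of \S\ref{S:HMF}, for each level $\fM$ and integral ideal $\fb$ there is a form $t_{\fM,\fb}\in S_k(\fM,\chi)$ with
\[ c(\fa,t_{\fM,\fb})=\N\fa^{-1}\tr\bigl(T_\fa T_\fb\mid S_k(\fM,\chi)\bigr). \]
Its coefficients are computed by \eqref{hecke} and Proposition \ref{traces}.

\begin{lemma}\label{span}
The forms $V_\fe t_{\fM,\fb}$ with $\fM\fe\mid\fN$ and $\N\fb\le Q^4$ span $S_k(\fN,\chi)$.
\end{lemma}

\begin{proof}
By Proposition \ref{sturm} and the pairing, these $T_\fb$ span the Hecke algebra of level $\fM$. If $f$ is a newform of level $\fM$ and $e_f=\sum x_\fb T_\fb$, then $f=\sum x_\fb t_{\fM,\fb}$.
\end{proof}

\subsection*{Eigenvalues}
Now let $k$ be arbitrary. Give $\CC^{I(X)}$ the $\Omega$-structure $\prod_\fa\Omega_\fa$. Call a vector or a linear map \emph{homogeneous} if it becomes $\Omega$-rational after multiplication by a square root of an element of $\Omega^\times$. The standard basis vectors are homogeneous, and so are the vectors $t_{\fM,\fb}|_X$ of weight $k+4$. The maps $V_\fe$, $T_\fp$ and $M_\fq$ are homogeneous by \eqref{hecke} and \eqref{product}. For polynomial $X$, the entries of $M_\fq$ are accessible by \eqref{eiscoeff} and Lemmas \ref{enum} and \ref{zeta}.

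\begin{lemma}\label{linalg}
Consider homogeneous maps given, in homogeneous bases, by matrices of polynomial size with accessible entries.
\begin{enumerate}
\item[(a)] In polynomial time we can find their ranks, and compute kernels, images and inverses. The resulting bases and maps are homogeneous, with accessible entries.
\item[(b)] Given polynomially many such endomorphisms, commuting and diagonalizable, we can list their systems of eigenvalues exactly in polynomial time.
\end{enumerate}
\end{lemma}

\begin{proof}
A nonzero algebraic number of degree at most $D$ and height at most $h$ has absolute value between $e^{-Dh}$ and $e^{Dh}$. The square of an $m\times m$ minor lies in $\Omega$, and the height of the minor is at most $\log m!$ plus the sum of the heights of its entries. So polynomially many bits decide whether it vanishes. We find a maximal nonsingular submatrix by adding one row and one column at a time, and Cramer's rule gives (a).

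In (b), the square of each endomorphism is $\Omega$-rational. Its eigenvalues therefore have polynomial degree and height, and distinct ones differ by at least $\exp(-(QP)^{O(1)})$. We approximate them as roots of the characteristic polynomial. Their minimal polynomials can then be recovered in polynomial time \cite{KLL}. Lagrange interpolation gives the projectors onto the eigenspaces, with entries at most $\exp((QP)^{O(1)})$. Take the endomorphisms in turn. Multiply each product of projectors found so far by each new projector, and keep the products whose trace, an integer, is nonzero. The number kept never exceeds the dimension, and polynomial precision suffices throughout.
\end{proof}

\begin{alg}\label{mainalg}
This algorithm performs the task of Theorem \ref{main}.
\begin{enumerate}
\item Find $\fq,\fq'$ as in \eqref{qq}, using Lemma \ref{enum}. Put $X_0=d_F^4\,\N(\fN\fq\fq')^3\,\N(k+8)^2$ and $X=PX_0^2$.
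\item For each level $\fM\mid\fN$, compute $S_{k+4}(\fM\fq,\chi)|_X$ and $S_{k+4}(\fM\fq',\chi)|_X$ by Lemma \ref{span}. Deduce $S_k(\fM,\chi)|_X$ by Proposition \ref{intersect}.
\item Using the maps $V_\fe$, form the quotient $\overline S$ of $S_k(\fN,\chi)|_X$ by the old subspace. Compute $T_\fp$ on $\overline S$ for $\N\fp\le PX_0$ by \eqref{hecke}.
\item If $\chi=1$, then for each $W=W_{\fp^e}$ let $t'_\fb\in S_k(\fN,\chi)$ be the form with coefficients $\N\fa^{-1}\tr(WT_\fa T_\fb)$. Compute $W$ on $\overline S$ as the map that sends $t_{\fN,\fb}$ to $t'_\fb$ for all $\N\fb\le X_0$.
\item Return the systems of eigenvalues of these operators on $\overline S$.
\end{enumerate}
\end{alg}

\begin{proof}[Proof of Theorem \ref{main}]
In Step 3, the vector $f|_X$ determines $(T_\fp f)|_{X_0}$, and hence $T_\fp f$ by Proposition \ref{sturm}. The newforms of level $\fN$ give a basis of eigenvectors of $\overline S$. By the same proposition, they are distinguished by the $T_\fp$ with $\N\fp\le X_0$. In Step 4 the $k_j$ are even, so Proposition \ref{traces} applies in weight $k$. The components of $t_{\fN,\fb}$ and $t'_\fb$ along a newform $f$ are $\tr(e_fT_\fb)f=T_\fb f$ and $\tr(We_fT_\fb)f=WT_\fb f$. Since the $t_{\fN,\fb}$ span $\overline S$, this step is correct.

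We have $\N(k+8)\le9^n\N k$, and $\fq,\fq'$ have polynomial norm. Hence $X$ and $\#I(X)$ are polynomial, and so is the parameter $Q$ of every auxiliary space. Proposition \ref{traces} supplies the traces. Every matrix in Step 5 arises from these by a bounded number of nested matrix products and applications of Lemma \ref{linalg}(a). Lemma \ref{linalg}(b) finishes the proof.
\end{proof}

\section{Fields with complex places}\label{S:complex}

When $F$ has a complex place there are no discrete series, and \eqref{TF} has no analogue. We use homology instead. A cusp form on $\GL_2$ over $F$ has \emph{parallel weight $2$} if its infinitesimal character is that of the trivial representation.

\begin{theorem}\label{complex}
Fix $s\ge0$. There is a deterministic algorithm which takes a number field $F$ with $s$ complex places, a level $\fN$ and a bound $P$, and runs in time polynomial in $|d_F|\,\N\fN\,P$. It returns the systems of eigenvalues of the $T_\fp$, for $\fp\nmid\fN$ and $\N\fp\le P$, on the cusp forms of parallel weight $2$, level $\fN$ and trivial character.
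\end{theorem}

For an algorithm for Hecke operators over any number field, see McConnell and MacPherson \cite{MM}. Our proof uses the nerve of a cover by convex sets, an approach taken for compact arithmetic manifolds in work announced by Lipnowski and Page. Here $Q=2^n|d_F|\,\N\fN$, which is polynomial in $|d_F|\,\N\fN$, and constants may depend on $s$. We assume that some $\fp\nmid\fN$ has norm at most $P$, since otherwise there is nothing to compute.

\subsection*{The quaternion algebra}
Let $B$ be a quaternion algebra over $F$ which is split at all finite places and at exactly $r\le1$ real places. If $F$ has at most one real place, then $B=\M_2(F)$ and $n\le2s+1$, and we put $\cO=\M_2(\ZZ_F)$. Otherwise $B$ is a division algebra, and $\cO$ denotes a maximal order. Extend the embeddings $\iota:F\to\CC$ to maps $B\to\M_2(\CC)$, in such a way that $B_\infty=B\otimes\RR$ is stable under the conjugate transpose $*$. Put $\|\gamma\|=\max_\iota\|\gamma_\iota\|$, using operator norms. If the unit ball is given volume $1$, then $\cO$ has covolume at most $2^{O(n)}d_F^2$.

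In the division case we must construct $B$. By Minkowski's theorem, in van der Corput's form, at least $2^{-O(n)}R^{4n}d_F^{-2}$ elements of $\cO$ have $\|\gamma\|\le R$. Nonzero elements have $\|\gamma\|\ge1$, so at most $(2R+1)^{2n}$ of them lie in any one subfield. Hence there are noncommuting $\gamma,\delta\in\cO$ of norm $O(|d_F|^{1/n})$. The elements $\alpha=\gamma-\bar\gamma$ and $\beta=\gamma\delta-\delta\gamma$ anticommute. So $B=\bigl(\frac{a,b}F\bigr)$, where $a=\alpha^2$ and $b=\beta^2$ lie in $\ZZ_F$ and $M(a),M(b)\le Q^{O(1)}$.

We try all such pairs, using Lemma \ref{enum}. For each we check the signs and compute a maximal order containing $\alpha$ and $\beta$, with its discriminant. The algorithm of \cite{IR} does this in polynomial time, given factorizations of integers and of polynomials over finite fields; these cost $Q^{O(1)}$ here. From now on we use the pair and the order so found, with $a=b=1$ in the split case. We take $\alpha_\iota=\sqrt{a_\iota}\mat100{-1}$ and $\beta_\iota=\sqrt{b_\iota}\mat0110$, with the square roots at conjugate embeddings chosen compatibly.

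\subsection*{A complex of polynomial size}
Let $\mathcal L$ be the set of pairs $L\supset L'$ of full right $\cO$-lattices in $B$ with $L/L'\cong(\ZZ_F/\fN)^2$. Let $C_m$ be the free abelian group on the $B^\times$-orbits of tuples
\[ (L,L';\gamma_0,\dots,\gamma_m),\qquad(L,L')\in\mathcal L,\quad\gamma_l\in L\cap B^\times, \]
with the usual simplicial boundary. As $B^\times$ acts freely on tuples, $H_*(C)=H_*(B^\times,\ZZ[\mathcal L])$.

The Hecke operators act directly on chains. For $\fp\nmid\fN$, the operator $T_\fp$ keeps the $\gamma_l$ and replaces $(L,L')$ by the sum of the pairs $(L_1,L'+\fN L_1)$ with $L_1\supset L$ and $L_1/L\cong(\ZZ_F/\fp)^2$. The class of an integral ideal $\fa$ acts by replacing $(L,L')$ by $(\fa^{-1}L,\fa^{-1}L')$.

Put $q=r+s$ if $F$ has a real place, and $q=3s-1$ if not. Write $\N L=[\cO:L]^{1/2}$, using the generalized index. The \emph{size} of a tuple is
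\[ (\N L)^{-1}\prod_\iota\det\Bigl(\sum_l\gamma_{l,\iota}\gamma_{l,\iota}^*\Bigr)^{1/2}. \]
It is $B^\times$-invariant and does not increase on passing to a face. The two operators multiply it by $\N\fp$ and $\N\fa^2$. The size of a chain is the largest size of its tuples.

\begin{prop}\label{small}
There is a constant $c$ such that every class in $H_q(C)$ contains a cycle of size at most $Q^c$, and such that for $Y\ge Q$ every $q$-boundary of size at most $Y$ bounds a chain of size at most $Y^c$.
\end{prop}

\begin{proof}
Let $\cX_L$ be the set of $x\in B_\infty^\times$ with $\prod_\iota|\det x_\iota|=\N L$, modulo right multiplication by unitary elements. It is a simply connected symmetric space of nonpositive curvature. For $\gamma\in L\cap B^\times$, the open set
\[ U_\gamma(R)=\{x\in\cX_L:\|x^{-1}\gamma\|<R\} \]
is convex. Indeed, for each column vector $v$, the function $\|x_\iota^{-1}v\|^2$ restricts to a sum of exponentials with nonnegative coefficients on any geodesic. Let $\cX_L(R)$ be the union of the $U_\gamma(R)$, and let $C(R)\subset C$ be spanned by the tuples with $\bigcap_lU_{\gamma_l}(R)\ne\emptyset$. By the nerve theorem, $H_*(C(R))$ is the $B^\times$-equivariant homology of $\bigsqcup_{\mathcal L}\cX_L(R)$, naturally in $R$.

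A tuple of size less than $R^{2n}$ lies in $C(R)$: take $x$ to be a real multiple of $(\sum\gamma_l\gamma_l^*)^{1/2}$. Conversely, a tuple in $C_m(R)$ has size at most $(m+1)^nR^{2n}$. So it suffices to find, for each $R\ge1$, a $B^\times$-equivariant family of contractible sets $\cX'_L$ with
\[ \cX_L(R)\subset\cX'_L\subset\cX_L(R'),\qquad(R')^n\le(QR^n)^{O(1)}. \]
The map $H_q(C(R))\to H_q(C(R'))$ then factors through the equivariant homology of $\bigsqcup\cX'_L$, which maps isomorphically to $H_q(C)$. This gives both claims.

If $B$ is a division algebra, take $\cX'_L=\cX_L$. Minkowski's theorem for $x^{-1}L$ shows that $\cX_L(R')=\cX_L$ once $R'$ exceeds a constant times $|d_F|^{1/2n}$.

If $B=\M_2(F)$, then $n$ is bounded, and $L$ consists of the matrices with columns in a lattice $\Lambda\subset F^2$. For $v\in\PP^1(F)$ with $Fv\cap\Lambda=\fb v$, put $H_x(v)=\N\fb\prod_\iota\|x_\iota^{-1}v_\iota\|$. As in Lemma \ref{nonzero}, $H_x(v)H_x(v')\ge1$ for $v\ne v'$. So the horoballs $\{x:H_x(v)<\frac12R^{-n}\}$ have disjoint closures. They form a locally finite family, and each closure is the product of its boundary with a ray. The complement $\cX'_L$ of their union is thus a deformation retract of $\cX_L$. It contains $\cX_L(R)$, since at a point of $\cX_L(R)$ two distinct $v$ have $H_x(v)<R^n$. At a point of $\cX'_L$, the lattice $x^{-1}\Lambda$ has minimum at least $1/(2R)$ and covolume $O(|d_F|)$. By Minkowski's second theorem, all its successive minima are $(QR)^{O(1)}$. In particular it has two $F$-independent vectors of that length, as required.
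\end{proof}

\begin{proof}[Proof of Theorem \ref{complex}]
We first list the orbits of tuples with $m\le q+1$ and size at most $Y$. Each has a unique representative with $\gamma_0=1$. Then $L\supset\cO$, and
\[ [L:\cO]^{1/2}\prod_\iota\max(1,\|\gamma_{l,\iota}\|)\le Y\qquad\text{for each }l. \]
So $L$ and $L'$ lie between $\fN\cO$ and $\fa^{-1}\cO$ for an ideal $\fa$ of norm at most $Y^2$. Being locally principal, each is generated by one element modulo $\fN\cO$, and we find them by exhaustive search. The coordinates $x$ of $2ab\gamma_l$ in the basis $1,\alpha,\beta,\alpha\beta$ lie in $\fa^{-1}$ and have $M(x)\le(QY)^{O(1)}$, so Lemma \ref{enum} finds the $\gamma_l$. The total time is $(QY)^{O(1)}$. It does no harm to include some tuples of size up to $2Y$.

By Proposition \ref{small}, linear algebra over $\QQ$ now gives $H_q(C)\otimes\QQ$ in time $(QP)^{O(1)}$, together with the action of the $T_\fp$ and of the ideals of norm at most $|d_F|^{1/2}$. Take the part fixed by the class group, and compute the systems $(a_\fp)$ that occur there. It remains to recognize the cuspidal ones.

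By Matsushima's formula, the Jacquet--Langlands correspondence and, in the split case, Harder's results \cite{Harder}, the systems in $H_*(C)\otimes\CC$ are of three kinds. The first are the cuspidal systems of parallel weight $2$ and level $\fN$. Each occurs in degree $r+s$ and, if $F$ is totally imaginary, in all degrees from $s$ to $3s-1$. The second come from one-dimensional representations. The third, present only when $B=\M_2(F)$, come from the boundary.

A boundary system is induced from an algebraic Hecke character of the diagonal torus, of type $\prod_{\iota\in J}\iota(t_1/t_2)$ for a set $J$ of embeddings. By Dirichlet's unit theorem there are two possibilities. Either $J$ is empty or contains every embedding, or else $F$ is totally imaginary and $J$ contains one embedding at each place. In the latter case the system occurs only in degrees at most $\#J+2(s-1)=3s-2<q$.

For every noncuspidal system in degree $q$, it follows that $x^2-a_\fp x+\N\fp$ has a root of absolute value $1$. For a cuspidal system, both roots have absolute value at least $\N\fp^{1/4}$ by \cite{GJ3}. Any one prime $\fp\nmid\fN$ therefore tells them apart.
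\end{proof}

\section{A cubic field}

We illustrate \eqref{TF} by hand. Let $F=\QQ(\zeta_7)^+$, $\fN=(1)$, $\chi=1$ and $T=1$. This field has strict class number $1$, and $\zeta_F(-1)=-1/21$. The invariants $\tau$ that contribute are $0$, $1$ and the three conjugates of $4\cos^2(\pi/7)$. The corresponding fields $F(i)$, $F(\sqrt{-3})$ and $\QQ(\zeta_7)$ have class number $1$ and unit indices $2$, $3$ and $7$. All local factors equal $1$. Hence
\begin{align*}
\dim S_{(2,2,2)}(1)&=\tfrac1{84}+1-\tfrac14-\tfrac13-\tfrac37=0,\\
\dim S_{(12,2,2)}(1)&=\tfrac{11}{84}+\tfrac14+\tfrac13+\tfrac27=1.
\end{align*}
These agree with the dimensions in weights $2$ and $12$ for the $(2,3,7)$ triangle group, which uniformizes the associated Shimura curve.

\subsection*{Comments}
We have not tried to make the exponents small, and the algorithms have not been implemented. In small degree the existing methods will surely be faster.

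The results stop short in two respects. First, the time is polynomial in $\N\fp$ and not in $\log\N\fp$, which Couveignes and Edixhoven \cite{CE} achieve for classical forms of level $1$ and fixed weight. Second, Theorem \ref{complex} covers only parallel weight $2$, and its exponent grows with $s$, because cusp forms first appear in homological degree $r+s$. We do not know whether a single exponent serves for all number fields.

\end{document}
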